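\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{asm}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\ca{\mathcal{A}}
\newcommand\ck{\mathcal{K}}
\newcommand\cu{\mathcal{U}}
\newcommand\sgeq{\trianglerighteq}
\newcommand\ksst{\preceq_\ck}
\newcommand\colim{\operatorname{colim}}

\begin{document}
\title{Hanf numbers via products of directed sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lieberman and Rosick\'y that, in an accessible category, joint embedding and amalgamation pass from the $\kappa$-presentable objects to all objects when $\kappa$ is sufficiently strongly compact. The proof works directly from the definition of an accessible category, and uses neither the accessibility of powerful images nor infinitary logic: the required amalgam is a single colimit, indexed by a product of directed sets. The same construction gives their theorems on the disjoint versions of these properties and on strong $d$-tameness of metric abstract elementary classes.
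\end{abstract}

\maketitle

\section{Introduction}

Outside first-order logic, the joint embedding property (JEP) and the amalgamation property (AP) may hold for small structures and fail for large ones. Baldwin and Boney showed in \cite{BaBo} that, in an abstract elementary class (AEC), any failure is already visible below a strongly compact cardinal greater than the L\"owenheim-Skolem number. Lieberman and Rosick\'y extended this Hanf number computation to accessible categories in \cite{LR}. Their main theorem says that if $\ck$ is $\lambda$-accessible and $\kappa\sgeq\lambda$ is $\mu_\ck$-strongly compact, then the JEP or AP for $\kappa$-presentable objects implies the same property for all objects. (The notation is recalled in Section~\ref{prelim}.) Our purpose is to prove this theorem from the definitions.

The proof in \cite{LR}, for which see also the survey \cite{V}, rests on the accessibility of powerful images of accessible functors. This is a theorem of Makkai and Par\'e (\cite{MP} 5.5.1), sharpened by Brooke-Taylor and Rosick\'y (\cite{BTR} 3.4), and most of the work lies inside it. One shows that a category of monomorphisms is accessible, applies the pseudopullback theorem while tracking presentability ranks, axiomatizes the resulting category in an infinitary logic, and then applies {\L}o\'s's theorem or an elementary embedding of the universe. The later treatment in \cite{BL} retains this translation into logic.

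The semantic argument for AECs in \cite{BaBo} 2.0.5 has a more direct plan: approximate a span by small spans, amalgamate each of them, and take an ultraproduct. There the work lies in knowing that ultraproducts exist in the class. This is \cite{B} 4.3, which comes from Shelah's presentation theorem and the infinitary {\L}o\'s theorem. Its extension to $\mu$-AECs in \cite{LRV}, Section~4, also passes through an infinitary axiomatization.

We follow the plan of Baldwin and Boney, and observe that no axiomatization is needed. Let $\ca$ be a skeleton of the $\lambda$-presentable objects of $\ck$, and suppose that objects $N_i$ are given as colimits of $\lambda$-directed diagrams $D_i:P_i\to\ca$. For a sufficiently complete ultrafilter, any function with values in $\ca$ is constant almost everywhere. Taking these constant values defines a diagram
\[
D:\prod_i P_i\to\ca,\qquad D(p)=\lim_i D_i(p_i).
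\]
A product of $\lambda$-directed sets is $\lambda$-directed, so $D$ has a colimit in $\ck$, and this colimit serves as the ultraproduct of the $N_i$.

Indexing by a product of directed sets is a familiar device. It underlies the distributivity of products over filtered colimits (see \cite{ALR}), and it is used for products of accessible categories in \cite{P} 2.1. Tendas has also described ultraproducts as colimits in categories that need not have products (\cite{T}, Section~5). What we contribute is the observation that the diagram $D$ can replace all of the machinery listed above.

Section~\ref{sprops} contains the proof of the main theorem. Its only outside ingredient is the textbook fact that a $\lambda$-accessible category is $\kappa$-accessible for $\kappa\sgeq\lambda$, which we use to translate the hypotheses of \cite{LR} into ours. In Sections~\ref{disj} and~\ref{mtame} we obtain the remaining theorems of \cite{LR}, on disjointness and on metric tameness, by choosing the small amalgams suitably. Section~\ref{ext} records two further consequences of the proof.

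\section{Preliminaries}\label{prelim}

Our terminology is that of \cite{AR}. Let $\theta$ be an infinite regular cardinal. When $M$ is presented as the colimit of a $\theta$-directed diagram, we call the objects of the diagram the {\em stages} of $M$. An object $A$ is {\em $\theta$-presentable} if, for every such colimit,
\begin{enumerate}
\item[(P1)] each morphism $A\to M$ lifts to some stage, and
\item[(P2)] two morphisms from $A$ to stages that become equal in $M$ already become equal at some later stage.
\end{enumerate}
By $\theta$-directedness, any family of fewer than $\theta$ instances of (P1), or of (P2), can be handled at a single stage. A category is {\em $\theta$-accessible} if it has $\theta$-directed colimits and a set of $\theta$-presentable objects from which every object is obtained as a $\theta$-directed colimit.

Throughout, $\ck$ is a $\lambda$-accessible category, $\ca$ is a skeleton of its full subcategory of $\lambda$-presentable objects, and $\beta$ is the cardinality of $\ca$, that is, the number of its morphisms. An {\em element} of an object $M$ is a morphism $a:A\to M$ with $A$ in $\ca$. Morphisms can be defined elementwise. This is the usual density of $\ca$ (\cite{AR} 2.8), and we include the proof.

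\begin{lem}\label{dense}
Suppose that $\varphi$ assigns to each element $a:A\to M$ a morphism $\varphi(a):A\to N$, and that $\varphi(ah)=\varphi(a)h$ for all $h:B\to A$ in $\ca$. Then there is a unique $g:M\to N$ with $ga=\varphi(a)$ for all $a$. In particular, morphisms that agree on all elements are equal.
\end{lem}

\begin{proof}
Write $M$ as a $\lambda$-directed colimit of objects of $\ca$, with colimit maps $c_p$. The $\varphi(c_p)$ form a cocone, so there is a unique $g$ with $gc_p=\varphi(c_p)$ for all $p$. By (P1), every element has the form $a=c_ph$, whence $ga=\varphi(c_p)h=\varphi(a)$.
\end{proof}

\begin{defi}
A cardinal $\kappa\geq\mu$ is {\em $\mu$-strongly compact} if each proper $\kappa$-complete filter on a set is contained in a $\mu$-complete ultrafilter.
\end{defi}

In Sections~\ref{sprops} and~\ref{disj} we work under the following hypothesis.

\begin{asm}\label{hyp}
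The cardinal $\kappa\geq\lambda$ is regular and $\beta^+$-strongly compact (so $\beta<\kappa$), and $\ck$ is $\kappa$-accessible as well as $\lambda$-accessible.
\end{asm}

\begin{rem}\label{compare}
The hypotheses of \cite{LR} imply this one. For regular cardinals $\kappa\geq\lambda$, the relation $\kappa\sgeq\lambda$ holds if and only if every $\lambda$-accessible category is $\kappa$-accessible (\cite{AR} 2.11). One calls $\ck$ {\em well $\lambda$-accessible} if it is $\kappa$-accessible for all regular $\kappa\geq\lambda$. Either condition therefore supplies the $\kappa$-accessibility of $\ck$. The cardinal $\mu_\ck=\mu_{\ck,\lambda}$ is $(\gamma^{<\gamma})^+$, where $\gamma$ is least with $\gamma\geq\beta$ and $\gamma\sgeq\lambda$. It exceeds both $\beta$ and $\lambda$, so a $\mu_\ck$-strongly compact cardinal is $\beta^+$-strongly compact and greater than $\lambda$.
\end{rem}

\section{Structural Properties Via Products of Directed Sets}\label{sprops}

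From now on the index $\ell$ ranges over $\{1,2\}$.

\begin{defi}
A {\em joint embedding} of objects $M_1,M_2$ is a pair of morphisms $g_\ell:M_\ell\to N$. An {\em amalgam} of a span $M_1\xleftarrow{f_1}M_0\xrightarrow{f_2}M_2$ is such a pair with $g_1f_1=g_2f_2$. The category $\ck$ has the {\em JEP} if every pair of objects has a joint embedding, and the {\em AP} if every span has an amalgam. The {\em $<\kappa$-JEP} and {\em $<\kappa$-AP} require this only of pairs and spans of $\kappa$-presentable objects.
\end{defi}

We first construct the object that will receive the amalgam. Let $\cu$ be a $\beta^+$-complete ultrafilter on a set $I$, and read ``almost all'' with respect to $\cu$. A family $(h_i)$ of objects or morphisms of $\ca$, defined for almost all $i$, takes at most $\beta$ values. It therefore takes one of them for almost all $i$, and we denote this value by $\lim_i h_i$. Since $\cu$ is closed under finite intersections, $\lim_i$ respects domains, codomains, identities and composition.

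\begin{lem}\label{ultra}
Given objects $N_i$ of $\ck$, $i\in I$, there is an object $N$ with the following property. To each $A$ in $\ca$ and each family $a_i:A\to N_i$, defined for almost all $i$, one can assign a morphism $[a_i]:A\to N$ so that
\begin{enumerate}
\item $[a_i]=[b_i]$ if and only if $a_i=b_i$ for almost all $i$;
\item $[a_ih]=[a_i]h$ for every $h:B\to A$ in $\ca$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $N_i$ as the colimit of a $\lambda$-directed diagram $D_i:P_i\to\ca$. The poset $P=\prod_iP_i$ is $\lambda$-directed, as upper bounds can be chosen coordinatewise. Define $D:P\to\ca$ by
\[
D(p)=\lim_i D_i(p_i),\qquad D(p\leq q)=\lim_i D_i(p_i\leq q_i),
\]
and let $N=\colim D$, with colimit maps $c_p$. Given $(a_i)$, use (P1) to lift $a_i$ to $a_i':A\to D_i(p_i)$, taking $p_i$ arbitrary where $a_i$ is undefined. Put
\[
[a_i]=c_p\,a',\qquad\text{where } a'=\lim_i a_i'.
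\]
Let $b_i:A\to N_i$ be a second family, with lifts $b_i':A\to D_i(q_i)$ and $b'=\lim_ib_i'$. Then
\begin{align*}
c_pa'=c_qb'
&\iff \exists r\geq p,q:\ D(p\leq r)a'=D(q\leq r)b'\\
&\iff \exists r\geq p,q:\ D_i(p_i\leq r_i)a_i'=D_i(q_i\leq r_i)b_i'\text{ for almost all }i\\
&\iff a_i=b_i\text{ for almost all }i.
\end{align*}
The first equivalence is (P2) for $N$, the second is the definition of $D$, and the third is (P2) for the $N_i$, with each $r_i$ chosen separately. This proves both (1) and that $[a_i]$ does not depend on the lifts. For (2), lift $a_ih$ to $a_i'h$.
\end{proof}

Next we approximate. Fix a span $M_1\xleftarrow{f_1}M_0\xrightarrow{f_2}M_2$. Let $E$ be the disjoint union of the sets of elements of $M_0$, $M_1$ and $M_2$, and let $I=[E]^{<\kappa}$ be the set of subsets of $E$ of size less than $\kappa$.

\begin{lem}\label{approx}
For each $i\in I$ there is a commutative diagram
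\[
\xymatrix@=2pc{
M_1^i\ar[d]_{u_1^i} & M_0^i\ar[l]_{f_1^i}\ar[r]^{f_2^i}\ar[d]^{u_0^i} & M_2^i\ar[d]^{u_2^i}\\
M_1 & M_0\ar[l]^{f_1}\ar[r]_{f_2} & M_2
}
\]
with $\kappa$-presentable objects in the top row, together with a lift $a^i:A\to M_s^i$ along $u_s^i$ of each element $a:A\to M_s$ in $i$, such that
\begin{equation}\label{lifts}
(ah)^i=a^ih\qquad\text{and}\qquad (f_\ell a)^i=f_\ell^ia^i
\end{equation}
whenever both sides are defined. Here $h$ ranges over the morphisms of $\ca$.
\end{lem}

\begin{proof}
Write each $M_s$ as a $\kappa$-directed colimit of $\kappa$-presentable objects. The objects of $\ca$ are $\kappa$-presentable, and there are fewer than $\kappa$ equations \eqref{lifts} because $|i|,\beta<\kappa$.

By (P1), the elements of $M_0$ in $i$ lift to a common stage of $M_0$. The equations required among these lifts become true in $M_0$, so by (P2) they hold at a later stage $M_0^i$. Now lift $f_\ell u_0^i$ and the elements of $M_\ell$ in $i$ to a common stage of $M_\ell$, taking $f_\ell^i$ to be the lift of the former. The equations required at this stage become true in $M_\ell$, so they hold at a later stage $M_\ell^i$.
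\end{proof}

\begin{thm}\label{main}
Under Assumption~\ref{hyp}, the $<\kappa$-AP implies the AP, and the $<\kappa$-JEP implies the JEP.
\end{thm}

\begin{proof}
Take a span and its approximations as above. As $\kappa$ is regular, the sets $\{i\in I\mid i\supseteq j\}$, for $j\in I$, generate a proper $\kappa$-complete filter. Extend it to a $\beta^+$-complete ultrafilter $\cu$. Each $a\in E$ belongs to almost all $i$, so each instance of \eqref{lifts} holds for almost all $i$.

Choose an amalgam $g_\ell^i:M_\ell^i\to N_i$ of each approximating span, and let $N$ be given by Lemma~\ref{ultra}. For any element $a:A\to M_\ell$ and $h:B\to A$ in $\ca$, we have $[g_\ell^i(ah)^i]=[g_\ell^ia^ih]=[g_\ell^ia^i]h$. So Lemma~\ref{dense} gives morphisms $g_\ell:M_\ell\to N$ with
\begin{equation}\label{glue}
g_\ell a=[g_\ell^ia^i]\qquad\text{for every element $a$ of $M_\ell$.}
\end{equation}
If $a$ is an element of $M_0$, then \eqref{lifts} and \eqref{glue} give
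\[
g_1f_1a=[g_1^if_1^ia^i]=[g_2^if_2^ia^i]=g_2f_2a.
\]
Hence $g_1f_1=g_2f_2$, which proves the AP.

For the JEP, omit $M_0$ and the $f_\ell$ from the definition of $E$ and from Lemma~\ref{approx}, let $g_1^i,g_2^i$ be a joint embedding of $M_1^i,M_2^i$, and stop at \eqref{glue}.
\end{proof}

By Remark~\ref{compare}, this contains \cite{LR} 3.5, 3.6 and 3.7:

\begin{cor}\label{maincor}
Let $\ck$ be $\lambda$-accessible and let $\kappa$ be regular and $\mu_\ck$-strongly compact. Suppose that $\kappa\sgeq\lambda$, or that $\ck$ is well $\lambda$-accessible. Then the $<\kappa$-JEP implies the JEP, and the $<\kappa$-AP implies the AP.\qed
\end{cor}

The construction of $g_1,g_2$ works for any choice of the amalgams or joint embeddings $g_1^i,g_2^i$. The next two sections use this freedom.

\section{Disjoint Versions}\label{disj}

We adopt the notions of disjointness from \cite{LR}, Section~4. An initial object is {\em strictly initial} if all morphisms into it are isomorphisms.

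\begin{defi}
A joint embedding $g_\ell:M_\ell\to N$ is {\em disjoint} if $Z$ is strictly initial whenever there are $z_\ell:Z\to M_\ell$ with $g_1z_1=g_2z_2$. (There may be no such $Z$.) An amalgam is {\em disjoint} if its square is a pullback. Requiring disjointness in the JEP and AP gives the {\em DJEP} and {\em DAP}, and likewise for the $<\kappa$ versions.
\end{defi}

\begin{thm}\label{disjthm}
Under Assumption~\ref{hyp}, the $<\kappa$-DJEP implies the DJEP, and the $<\kappa$-DAP implies the DAP.
\end{thm}

\begin{proof}
In the proof of Theorem~\ref{main}, choose each pair $g_1^i,g_2^i$ to be disjoint. By \eqref{glue} and Lemma~\ref{ultra}(1), any elements $a_\ell:A\to M_\ell$ satisfy
\begin{equation}\label{reflect}
g_1a_1=g_2a_2\quad\Longrightarrow\quad g_1^ia_1^i=g_2^ia_2^i\ \text{ for some $i$ containing $a_1$ and $a_2$.}
\end{equation}

For the DJEP, suppose that $z_\ell:Z\to M_\ell$ satisfy $g_1z_1=g_2z_2$. If $c:A\to Z$ is an element, then \eqref{reflect} applied to $a_\ell=z_\ell c$ shows that $A$ is strictly initial. Thus $Z$ is a directed colimit of strictly initial objects. It is therefore initial and isomorphic to any one of them, hence strictly initial.

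For the DAP, we first check the pullback property on elements. Suppose that $g_1a_1=g_2a_2$, and take $i$ as in \eqref{reflect}. The $i$th square is a pullback, so there is $m:A\to M_0^i$ with $f_\ell^im=a_\ell^i$. Then $a=u_0^im$ satisfies $f_\ell a=a_\ell$. If also $f_\ell b=a_\ell$, take $j\in I$ containing $a,b,a_1,a_2$. By \eqref{lifts}, $f_\ell^ja^j=a_\ell^j=f_\ell^jb^j$. The $j$th square is a pullback, so $a^j=b^j$, and hence $a=b$.

Now let $z_\ell:Z\to M_\ell$ be arbitrary with $g_1z_1=g_2z_2$. For each element $c$ of $Z$ there is a unique element $\varphi(c)$ of $M_0$ with $f_\ell\varphi(c)=z_\ell c$, and uniqueness gives $\varphi(ch)=\varphi(c)h$. By Lemma~\ref{dense}, there is a unique $z:Z\to M_0$ with $f_\ell z=z_\ell$.
\end{proof}

\begin{rem}
This contains \cite{LR} 4.4 and 4.5. For the DJEP, their hypotheses are those of Corollary~\ref{maincor}. For the DAP, they use $\mu_{\ck,\lambda^+}$ and $\kappa\sgeq\lambda^+$ in place of $\mu_{\ck,\lambda}$ and $\kappa\sgeq\lambda$. Since $\lambda^+\sgeq\lambda$ (\cite{AR} 2.13), that case is Theorem~\ref{disjthm} for $\ck$ regarded as a $\lambda^+$-accessible category.
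\end{rem}

\section{Tameness of Metric Classes}\label{mtame}

Let $\ck$ now be a metric AEC (mAEC), viewed as a category whose morphisms are the $\ck$-embeddings, and let $\lambda=LS^d(\ck)^+$. The axioms may be found in \cite{LRmetr}. We need only the following facts.
\begin{itemize}
\item Each morphism is isometric, and is an isomorphism onto a $\ksst$-submodel of its codomain.
\item For every regular $\theta\geq\lambda$, the category $\ck$ is $\theta$-accessible, and its $\theta$-presentable objects are the models of density character less than $\theta$ (\cite{LRmetr} 3.1--3.4).
\item By the L\"owenheim-Skolem axiom, every point of a model lies in the image of an element.
\end{itemize}

A Galois type over $M_0$ is represented by a morphism out of $M_0$ together with a point of its codomain. If $p_\ell$ is represented by $f_\ell:M_0\to M_\ell$ and $x_\ell\in M_\ell$, then, following \cite{LR},
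\[
d(p_1,p_2)=\inf\{d(g_1(x_1),g_2(x_2))\mid g_1,g_2\text{ is an amalgam of }f_1,f_2\}.
\]
For $X\ksst M_0$, the restriction $p_\ell\upharpoonright X$ is represented by $f_\ell\upharpoonright X$ and $x_\ell$. To make $d$ a metric on types, \cite{LR} assumes the AP, the JEP, arbitrarily large models and the perturbation property. We keep this convention, although the proof uses only the displayed formula.

\begin{defi}
The class $\ck$ is {\em strongly $\kappa$-$d$-tame} if, whenever types $p_1,p_2$ over a model $M_0$ satisfy $d(p_1,p_2)\geq\epsilon>0$, some $X\ksst M_0$ of density character at most $\kappa$ satisfies $d(p_1\upharpoonright X,p_2\upharpoonright X)\geq\epsilon$. It is {\em strongly $d$-tame} if this holds for some $\kappa$.
\end{defi}

\begin{thm}\label{tame}
If $\kappa\geq\lambda$ is regular and $\beta^+$-strongly compact, then $\ck$ is strongly $\kappa$-$d$-tame.
\end{thm}

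\begin{proof}
Assumption~\ref{hyp} holds. Let $p_\ell$ be represented by $(f_\ell,x_\ell)$, and suppose that $d(p_1\upharpoonright X,p_2\upharpoonright X)<\epsilon$ for all $X\ksst M_0$ of density character less than $\kappa$. We show that $d(p_1,p_2)<\epsilon$.

Approximate the span $f_1,f_2$ by Lemma~\ref{approx}. Taking $X$ to be the image of $u_0^i$, we find $k_\ell^i:M_\ell\to N_i$ with
\[
k_1^if_1u_0^i=k_2^if_2u_0^i\qquad\text{and}\qquad d(k_1^i(x_1),k_2^i(x_2))<\epsilon.
\]
The morphisms $g_\ell^i=k_\ell^iu_\ell^i$ amalgamate the $i$th span, so the proof of Theorem~\ref{main} gives an amalgam $g_\ell:M_\ell\to N$ satisfying \eqref{glue}.

Write $x_\ell=a_\ell(y_\ell)$ for an element $a_\ell:A_\ell\to M_\ell$ and a point $y_\ell$ of $A_\ell$. By (P1), the two elements $k_\ell^ia_\ell$ factor through a single element $b_i:B_i\to N_i$, say $k_\ell^ia_\ell=b_ih_\ell^i$. Put $B=\lim_iB_i$ and $h_\ell=\lim_ih_\ell^i:A_\ell\to B$. Then
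\[
g_\ell a_\ell=[g_\ell^ia_\ell^i]=[k_\ell^ia_\ell]=[b_ih_\ell]=[b_i]h_\ell.
\]
The morphism $[b_i]:B\to N$ and all of the $b_i$ are isometric. Hence, for almost all $i$,
\[
d(g_1(x_1),g_2(x_2))=d(h_1(y_1),h_2(y_2))=d(k_1^i(x_1),k_2^i(x_2))<\epsilon.\qedhere
\]
\end{proof}

Every cardinal above a $\mu$-strongly compact cardinal is again $\mu$-strongly compact, so we recover \cite{LR} 5.5:

\begin{cor}
If $\mu$-strongly compact cardinals exist for all $\mu$, then all mAECs are strongly $d$-tame.\qed
\end{cor}

Boney and Zambrano \cite{BoZ} also prove $d$-tameness with an ultraproduct, and they observe that strict inequalities survive it. They obtain their ultraproduct by passing to an auxiliary discrete AEC and applying \cite{B} 4.3. Lemma~\ref{ultra} replaces that step.

\section{Extensions}\label{ext}

The argument adapts to other shapes of diagram. Consider the coequalizing property of \cite{LR}, Section~6, which asks that every parallel pair $f_1,f_2:M_0\to M_1$ admit a morphism $g$ with $gf_1=gf_2$. In the proof of Lemma~\ref{approx}, lift both $f_1u_0^i$ and $f_2u_0^i$ to the same stage of $M_1$, so that the approximations are parallel pairs. If $g^if_1^i=g^if_2^i$ for each $i$, then the formula $ga=[g^ia^i]$ defines a morphism with $gf_1=gf_2$, by the computation in Theorem~\ref{main}. Under Assumption~\ref{hyp}, this property therefore also passes from $\kappa$-presentable objects to all objects.

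The argument is also local. Apart from the inequality $\beta<\kappa$, the compactness of $\kappa$ was used only to obtain a $\beta^+$-complete ultrafilter on $[E]^{<\kappa}$ that is {\em fine}, in the sense that each $a\in E$ belongs to almost all $i$. To treat pairs and spans with at most $\theta$ elements, it suffices to have one such ultrafilter on $[\theta]^{<\kappa}$: identify $E$ with a subset of $\theta$ and push the ultrafilter forward along $i\mapsto i\cap E$. This is the local form of strong compactness used for powerful images in \cite{BL}.

\end{document}
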